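\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\disc}{\operatorname{disc}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A universal law for nef cones]{A universal law for the nef cones of
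irreducible symplectic manifolds of large dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit, as the dimension grows, of the chamber structure of the
positive cone for moduli spaces on an abelian or $K3$ surface.
The nef cones of the birational models obey a probability law
which depends only on the Picard number.
\end{abstract}

\maketitle

\section{Introduction}

The nef cones of moduli spaces of stable objects were computed by Yoshioka
\cite{Y} for abelian surfaces and by Bayer and Macr\`i \cite{BM} for $K3$
surfaces. Their results extend to all projective deformations
\cite{BHT}, \cite{Mo}, \cite{KLM}. The positive cone is cut into chambers by
explicit hyperplanes, and up to monodromy the chambers are the ample cones of the
birational models. This decides any given example. However, the outcome depends
on the arithmetic of the Mukai vector, and the walls multiply as the dimension
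grows, so the criterion does not tell us what a nef cone usually looks like.

We show that this question has a universal answer. In large dimension the nef
cones follow a fixed probability law. The law does not depend on the surface or
on the Mukai vector, and it is the same for abelian and $K3$ surfaces.
Only the Picard number survives.

We first fix some notation. Let $X$ be a projective irreducible symplectic
manifold of dimension $2n$, of generalized Kummer type or of $K3^{[n]}$ type.
Let $\rho$ be its Picard number, $D$ the absolute value of the discriminant of
its transcendental lattice, and $N\subset H_2(X,\Z)$ the lattice of Hodge classes.
Let $\mathfrak B(X)$ be the set of isomorphism classes of irreducible symplectic
manifolds birational to $X$. It is finite \cite{MY}, and we call its elements the
\emph{models} of $X$. All limits are taken along an arbitrary sequence of such
manifolds satisfying
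\begin{equation}\label{eq:hyp}
\rho\geq 2\text{ is fixed},\qquad n\to\infty,\qquad
D\leq n^{\theta}\text{ for a fixed }\theta<1 .
\end{equation}
The main examples are the Albanese fibers of the moduli spaces $M_\sigma(v)$ on a
fixed abelian surface $S$, and the moduli spaces $M_\sigma(v)$ on a fixed $K3$
surface $S$. Here $v$ is any primitive Mukai vector with
$\langle v^2\rangle\to\infty$, and $\sigma$ is general. Then
$\rho=\rk\NS(S)+1$ and $D=|\disc\NS(S)|$, and the models are obtained by
varying $\sigma$. Generalized Kummer varieties and Hilbert schemes of points are
included.

For a model $X'$ and $r\geq0$, let $\Sigma_r(X')$ be the set of closed chambers
reached from $\Nef(X')$ by crossing at most $r$ facets. They are cones in
$\Hom(N,\R)$. The \emph{type} of $\Sigma_r(X')$ is the isomorphism class of the
triple $(N,\Sigma_r(X'),\Nef(X'))$. For $r=0$ it amounts to the Mori cone of
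$X'$ up to $\GL_\rho(\Z)$.

The limit is described as follows. We set $m:=\rho-1$. Let $\mathcal L$ be the
space of pairs $(\Lambda,t)$, where $\Lambda\subset\R\times\R^m$ is a lattice of
covolume 1 and $t\in\Hom(\Lambda,\R/\Z)$. Let $\mu$ be its Haar probability
measure. A pair defines the arrangement of affine hyperplanes
\begin{equation}\label{eq:arr}
\{z\in\R^m\mid y\cdot z=x\},\qquad
\lambda=(x,y)\in\Lambda,\quad 0<|y|\leq\|t(\lambda)\|,
\end{equation}
where $\|\ \|$ is the distance to the nearest integer. For almost every pair,
the closed cell containing $0$ is a polytope $P(\Lambda,t)$. We regard $z$ as the
functional $(x,y)\mapsto x-y\cdot z$. Then the cells span cones in
$\Hom(\Lambda,\R)$, and we define $\Sigma_r(\Lambda,t)$ and its type as above,
starting from $P(\Lambda,t)$. We set
\[
c_\rho:=\int_{\mathcal L}\frac{d\mu}{\vol P},\qquad
d\mu':=\frac1{c_\rho}\,\frac{d\mu}{\vol P}.
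\]

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
The constant $c_\rho$ is finite. For every $r\geq0$, uniformly over all sets
$\mathcal S$ of types,
\[
\frac{\#\{X'\in\mathfrak B(X)\mid \Sigma_r(X')\text{ has type in }\mathcal S\}}
{\#\mathfrak B(X)}
\longrightarrow
\mu'\{(\Lambda,t)\mid\Sigma_r(\Lambda,t)\text{ has type in }\mathcal S\}.
\]
\end{thm}

The proof also describes the geometry of a typical model.

\begin{cor}[Corollary \ref{cor:typical}]
For a proportion of the models $X'$ tending to $1$, the nef cone is rational
polyhedral, every nonzero nef class is big, every birational contraction is
small, and $\Aut(X')$ is finite. If $D$ is bounded, then the least
Beauville--Bogomolov square of an ample class on a typical model has order
$n^\rho$.
\end{cor}

The law is spread over infinitely many cones.

\begin{prop}[Propositions \ref{prop:many}, \ref{prop:all} and \ref{prop:beta}]
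\begin{enumerate}
\item[(1)] If $\rho\geq3$, then for every $k$ a positive limiting proportion of
the models have a polyhedral Mori cone with more than $k$ extremal rays.
\item[(2)] If $\rho=2$, then every strictly convex two-dimensional rational cone,
up to $\GL_2(\Z)$, is the Mori cone of a positive limiting proportion of the
models.
\item[(3)] If $\rho=2$ and $R\in N$ runs over the primitive extremal classes of
all models, then $\sqrt{-2\langle R^2\rangle/n}$ has the limiting density
$6z(1-z)$ on $[0,1]$.
\end{enumerate}
\end{prop}

Part (3) shows how the squares of extremal rays are distributed in the range
predicted by Hassett and Tschinkel \cite{HT}. Some bound on $D$ is necessary,
since Yoshioka \cite{Y} constructed moduli spaces of arbitrarily large dimension
with no walls.

Unipotent flows were applied to these walls by Amerik and Verbitsky \cite{AV},
who proved finiteness statements for a fixed manifold. Our argument is closer to
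the work of Elkies and McMullen \cite{EM} on the gaps in $\sqrt n\bmod1$, and of
Marklof and Str\"ombergsson \cite{MS} on directions in affine lattices. From them
we take the plan of rescaling, finding a unipotent invariance in the limit, and
applying Ratner's theorem. In our case the initial lattice changes with $X$, and
its character has finite order. So we need estimates which are uniform in $X$.
We also need a lower bound for the volume of every chamber, in order to pass from
volumes to numbers of models.

The results are statistical, and they do not settle any of the standing
conjectures on irreducible symplectic manifolds. We obtain no rate of
convergence. For $\rho\geq3$ we do not determine all cones of positive
probability.

The paper is organized as follows. Section \ref{sect:pre} collects the results
we quote. In section \ref{sect:lattice} we attach a point of $\mathcal L$ to a
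point of the positive cone, and in section \ref{sect:equi} we prove that these
points equidistribute. The main theorem is proved in section \ref{sect:models}.
Section \ref{sect:two} treats Picard number two.

\section{Preliminaries}\label{sect:pre}

\subsection{Notation.}
Positive constants $c,C$ depend only on $\rho$, unless we say otherwise.
We write $\R^{1,m}$ for $\R\times\R^m$ with the form $x^2-|y|^2$, and $G$ for the
identity component of $\SO(1,m)$. In a space of this signature, a vector $\xi$
with $\langle\xi^2\rangle=1$ defines the Euclidean norm
\[
|\lambda|_\xi^2:=2\langle\lambda,\xi\rangle^2-\langle\lambda^2\rangle .
\]
We set $(\ell,e):=(n+1,0)$ for generalized Kummer type and $(\ell,e):=(n-1,1)$
for $K3^{[n]}$ type. We assume that $\ell\geq3$.

\subsection{Walls and birational models.}
There is a canonical even unimodular lattice with a Hodge structure, containing a
primitive Hodge class $v$, such that $\langle v^2\rangle=2\ell$ and
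$H^2(X,\Z)=v^\perp$ (\cite[sect.~9]{Ma}, \cite{W}). For a moduli space it is the
Mukai lattice. Let $L$ be its sublattice of Hodge classes. It has signature
$(2,m)$, and $|\disc L|=D$. We have $N=L/\Z v$. By orthogonal projection we
regard $N$ as a lattice in $V:=\NS(X)_\R$, of covolume $\sqrt{D/2\ell}$. We set
\[
t:N\to\R/\Z,\qquad t(w\bmod v):=\frac{\langle w,v\rangle}{2\ell}.
\]
If $\langle L,v\rangle=d\Z$, then $v/d$ has order $d$ in $L^*/L$.
Hence the order $q$ of $t$ satisfies
\begin{equation}\label{eq:q}
q=2\ell/d\geq 2\ell/D\longrightarrow\infty .
\end{equation}
Let $\mathbb H$ be the hyperbolic space of classes of square 1 in the positive
cone of $V$. We set
\[
\mathfrak W:=\{\lambda\in N\mid
-2e-2\ell\|t(\lambda)\|^2\leq\langle\lambda^2\rangle<0\}.
\]
The hyperplanes $\lambda^\perp$ $(\lambda\in\mathfrak W)$ are locally finite in
$\mathbb H$. They are the \emph{walls}, and the components of their complement
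are the \emph{chambers}. We identify a chamber with the cone over it. Let
$\Gamma$ be the image in $\operatorname{O}(V)$ of the group of monodromy
operators which preserve the Hodge structure.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(1)] The ample cone of every model is a chamber
(\cite[sect.~4]{Y}, \cite[Thm.~12.1]{BM}, \cite{BHT}, \cite{Mo},
\cite[sect.~2]{KLM}).
\item[(2)] The group $\Gamma$ has finite index in $\operatorname{O}(\NS(X))$.
It preserves $N$, and it preserves $t$ up to sign. Taking ample cones gives a
bijection from $\mathfrak B(X)$ to the set of $\Gamma$-orbits of chambers
(\cite[Thm.~1.3, sect.~6, sect.~9]{Ma}, \cite{Mo2}).
\item[(3)] In the positive cone, the closure of the movable cone is cut out by the
prime exceptional divisors $E$. For such a divisor, $2E/\langle E^2\rangle$
belongs to $N$ (\cite[sect.~6]{Ma}). Its square is at least $-2$.
\end{enumerate}
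\end{thm}

In the references, (1) is stated in terms of vectors $w\in L$. Up to sign, a
vector $\lambda\in N$ has a lift $w$ with $0\leq\langle w,v\rangle\leq\ell$, and
then $\langle w^2\rangle=\langle\lambda^2\rangle+2\ell\|t(\lambda)\|^2$. So our
condition reads $\langle w^2\rangle\geq-2e$. For $e=1$ this is the condition of
\cite{BM}. For $e=0$ and $\langle\lambda^2\rangle<0$, it implies
$\langle(v-w)^2\rangle\geq0$ and $\langle w,v-w\rangle>0$. Hence it agrees with
the condition of \cite{Y}, up to exchanging $w$ and $v-w$.

\subsection{Lattices with a character.}
To a pair $(\Lambda,t)\in\mathcal L$ we attach the lattice
\[
\widehat\Lambda:=\{(\lambda,\tau)\in\Lambda\times\R\mid
\tau\equiv t(\lambda)\}\subset\R^{m+2}.
\]
It contains $\mathbf f:=(0,0,1)$ as a primitive vector. This identifies
$\mathcal L$ with $\mathsf P(\R)/\mathsf P(\Z)$, where
$\mathsf P\subset\SL_{m+2}$ is the stabilizer of $\mathbf f$, and $\mu$ is the
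invariant probability measure. The subgroup $\SL_{m+1}(\R)$ acts by
$g(\Lambda,t)=(g\Lambda,t\circ g^{-1})$. For $j\in\Z$ we set
\[
\Lambda_j^*:=\{\psi=(\psi_0,\psi')\in\R\times\R^m\mid
\psi\cdot\lambda\equiv jt(\lambda)\bmod\Z\text{ for all }\lambda\in\Lambda\}.
\]
This is a coset of the dual lattice, and it is transformed by ${}^tg^{-1}$.
We set $\Lambda_0^\sharp:=\Lambda_0^*\setminus\{0\}$ and
$\Lambda_j^\sharp:=\Lambda_j^*$ for $j\geq1$. Finally,
\[
\mathcal E:=\{(\Lambda,t)\mid
\psi_0=0\text{ for some }j\geq0\text{ and some }\psi\in\Lambda_j^\sharp\}.
\]
The dual of $\widehat\Lambda$ consists of the vectors $(\psi,-j)$ with
$\psi\in\Lambda_j^*$. So a pair lies outside $\mathcal E$ if and only if
$\mathbf e:=(1,0,0)$ lies in no hyperplane which is rational for
$\widehat\Lambda$.

\subsection{Facts on unipotent flows.}
We use the following three theorems.
\begin{enumerate}
\item[(R)] Let $U\subset\mathsf P(\R)$ be a connected unipotent subgroup.
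Every ergodic $U$-invariant probability measure on $\mathcal L$ is the invariant
measure on a closed orbit of a closed subgroup $H\supset U$ \cite{R}.
\item[(B)] If $H$ is a closed linear group and $\Delta\subset H$ is a lattice,
then the Zariski closure of $\Delta$ contains every unipotent one-parameter
subgroup of $H$ \cite{Da}.
\item[(K)] For every $k$ there are $C,\alpha>0$ with the following property
(\cite{KM}, \cite[Thm.~2.2]{K}). Let $\Delta\subset\R^k$ be a lattice, $u_\tau$ a
unipotent one-parameter group, $T>0$ and $0<b\leq1$. Assume that every primitive
subgroup $\Delta'\subset\Delta$ satisfies
$\sup_{[0,T]}\operatorname{covol}(u_\tau\Delta')\geq b^{\rk\Delta'}$.
Then $u_\tau\Delta$ has a nonzero vector shorter than $\delta$ for at most a
proportion $C(\delta/b)^\alpha$ of the $\tau\in[0,T]$.
\end{enumerate}

\begin{lem}\label{lem:nondiv}
Let $m\geq2$, and let $u_\tau$ be a nontrivial unipotent one-parameter subgroup
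of $G$. Let $\Delta$ be a lattice in $\R^{1,m}$ or in $\R^{1,m}\oplus\R$, where
$G$ acts trivially on $\R$. Let $0<b\leq1$, and assume that every primitive
subgroup $\Delta'$ spanning a $G$-invariant subspace has covolume at least
$b^{\rk\Delta'}$. Then for almost every $g\in G$, the conclusion of {\rm(K)}
holds for $g\Delta$ and all large $T$.
\end{lem}

\begin{proof}
The conjugates of $u_\tau$ generate $G$. So if the Pl\"ucker vector of $\Delta'$
is not fixed by $G$, then for almost every $g$ that of $g\Delta'$ is not fixed by
$u_\tau$. In that case the covolume of $u_\tau g\Delta'$ is unbounded for
$\tau\geq0$. Only finitely many $g\Delta'$ have covolume less than 1. Hence the
hypothesis of (K) holds for large $T$.
\end{proof}

\begin{lem}\label{lem:round}
Let $M\subset\R^{1,p-1}$ be a lattice of covolume $1$, with $1\leq p\leq\rho$.
There is $\xi$ with $\langle\xi^2\rangle=1$ such that $|\lambda|_\xi\geq c$ for all
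nonzero $\lambda\in M$.
\end{lem}

\begin{proof}
This is clear for $p=1$, and it follows from Lemma \ref{lem:nondiv} for $p\geq3$.
Let $p=2$, and suppose that a primitive vector has length less than $1/2$ for
some $\xi$. Its length is an unbounded function of $\xi$, so we can move $\xi$
until the length is $1/2$. Then every independent vector has length at least 2.
\end{proof}

\section{The positive cone and the space of lattices.}\label{sect:lattice}

\subsection{The limit arrangement.}

\begin{defn}
A pair $(\Lambda,t)$ is \emph{generic} if the following hold.
\begin{enumerate}
\item[(a)] Every nonzero $\lambda=(x,y)\in\Lambda$ satisfies $x\neq0$, $y\neq0$ and
$|y|\neq\|t(\lambda)\|$.
\item[(b)] $(\Lambda,t)\notin\mathcal E$.
\item[(c)] $t\circ\gamma\neq\pm t$ for all $\gamma\in\GL(\Lambda)\setminus\{\pm1\}$.
\end{enumerate}
\end{defn}

Each condition removes countably many null sets, so almost every pair is generic.

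\begin{lem}\label{lem:cells}
For a generic pair, the arrangement \eqref{eq:arr} is locally finite, it avoids
$0$, and all its cells are bounded.
\end{lem}

\begin{proof}
A hyperplane meeting the ball $|z|\leq R$ has $|y|\leq1/2$ and $|x|\leq R/2$.
This gives local finiteness, and (a) shows that $0$ is avoided. By (b) and
Kronecker's theorem, every tail of the ray $\R_{>0}\mathbf e$ is dense in
$\R^{m+2}/\widehat\Lambda$. So for every $y_0$ with $|y_0|=1/4$, there are
$\lambda=(x,y)\in\Lambda$ with $x$ arbitrarily large and with $(y,t(\lambda))$
arbitrarily close to $(y_0,1/2)$. Take $y_0$ in the $2m$ coordinate directions.
The half-spaces $y\cdot z<x$ then cut out bounded sets which exhaust $\R^m$.
\end{proof}

\subsection{The walls near a point.}
We fix an orientation of $V$. A \emph{frame} is an orientation preserving
isometry $\phi:V\to\R^{1,m}$ such that $\xi_\phi:=\phi^{-1}(1,0)$ lies in
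$\mathbb H$. The group $G$ acts simply transitively on the frames. We set
\[
\eta:=\frac{\sqrt D}{(2\ell)^{(\rho+1)/2}},\qquad s:=\eta^{-1/\rho},\qquad
a:=\begin{pmatrix}s^m&0\\0&s^{-1}I_m\end{pmatrix}.
\]
Then $\eta\to0$, and $\log s$ has order $\log n$. To a frame we attach two points
of $\mathcal L$:
\[
p_0(\phi):=\Bigl(\frac{s}{\sqrt{2\ell}}\,\phi(N),\,t\Bigr),\qquad
p(\phi):=a\,p_0(\phi).
\]
If $\lambda\in N$ corresponds to the vector $(x,y)$ of $p(\phi)$, then
$\phi(\lambda)=\sqrt{2\ell}\,(\eta x,y)$. Hence
\begin{equation}\label{eq:wall}
\langle\lambda^2\rangle=-2\ell(|y|^2-\eta^2x^2),\qquad
\lambda\in\mathfrak W\iff 0<|y|^2-\eta^2x^2\leq\|t(\lambda)\|^2+\frac e\ell .
\end{equation}
We give the ray through $\phi^{-1}(1,\eta z)$ the coordinate $z\in\R^m$. This is the
Klein model of $\mathbb H$, magnified by $\eta^{-1}$. In this coordinate
$\lambda^\perp$ is the hyperplane $y\cdot z=x$. On bounded sets, the hyperbolic
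volume is $(1+o(1))\eta^m\,dz$.

\begin{prop}\label{prop:compare}
Let $(\Lambda,t_0)$ be generic, $r\geq0$ and $\epsilon>0$. There is a neighborhood
$\mathcal U$ of $(\Lambda,t_0)$ with the following property. If $n$ is large and
$p(\phi)\in\mathcal U$, then $\xi_\phi$ lies in a chamber $\mathcal D$, and:
\begin{enumerate}
\item[(1)] The chambers in $\Sigma_r(\mathcal D)$ are compact in $\mathbb H$, and
$\Sigma_r(\mathcal D)$ has the type of $\Sigma_r(\Lambda,t_0)$.
\item[(2)] $|\eta^{-m}\vol\mathcal D-\vol P(\Lambda,t_0)|<\epsilon$.
\item[(3)] If $0\neq\lambda\in N$ and $\lambda^\perp$ meets a member of
$\Sigma_r(\mathcal D)$, then $\langle\lambda^2\rangle<-2$.
\item[(4)] The stabilizer of $\mathcal D$ in $\Gamma$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
We write $p(\phi)=g(\Lambda,t)$ with $g$ near $1$ and $t$ near $t_0$. This
identifies $N$ with $\Lambda$. Choose $R$ so that the cells in
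$\Sigma_r(\Lambda,t_0)$ lie in the ball $|z|<R/2$. We may assume that
$\eta R<1/2$.

Suppose that $g\lambda=(x,y)\neq0$ and that $\lambda^\perp$ meets the ball
$|z|\leq R$. Then $|x|\leq R|y|$, and so
\[
|y|^2-\eta^2x^2\geq\frac{3|g\lambda|^2}{4(1+R^2)} .
\]
The right side has a positive lower bound on $\mathcal U$. Hence
$\langle\lambda^2\rangle<-2$ for large $n$. If moreover $\lambda\in\mathfrak W$, or
if $\lambda$ occurs in \eqref{eq:arr} for $(\Lambda,t_0)$, then $\lambda$ lies in a
fixed finite subset of $\Lambda$. By (a) and \eqref{eq:wall}, these two conditions
are equivalent on that subset, once $\mathcal U$ is small and $n$ is large.

Thus the walls in the ball are the images of the hyperplanes \eqref{eq:arr} under
the projective transformation induced by $g$, which is close to the identity.
This proves (1), (2) and (3).

An element $\gamma\in\Gamma$ stabilizing $\mathcal D$ belongs to the finite group
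of automorphisms of $\Lambda$ which preserve the cone over $P(\Lambda,t_0)$. It
also satisfies $t\circ\gamma=\pm t$. For $t$ near $t_0$, condition (c) forces
$\gamma=1$.
\end{proof}

\subsection{A random frame.}\label{subsect:nu}
We call $X$ \emph{split} if $\rho=2$ and $\NS(X)$ has a nonzero isotropic vector.

Assume that $X$ is not split. Then $\Omega:=\Gamma\backslash\mathbb H$ has finite
volume. Let $\Gamma_0\subset\Gamma$ be the subgroup preserving the orientation and
$t$. The space of frames modulo $\Gamma_0$ carries a $G$-invariant probability
measure $\nu$.

Assume that $X$ is split. Let $\psi_\pm$ be the primitive isotropic vectors of
$N^*=L^*\cap v^\perp$ on the boundary of the positive cone. We set
\[
I:=\{\xi\in\mathbb H\mid\langle\psi_\pm,\xi\rangle\geq(2\ell)^{-1/2}\},
\qquad\Omega:=\Gamma\backslash I .
\]
If $\lambda\in\mathfrak W$ is orthogonal to $\xi$, then
\[
1\leq|\langle\lambda,\psi_\pm\rangle|
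=\sqrt{-\langle\lambda^2\rangle}\,\langle\psi_\pm,\xi\rangle
\leq\sqrt{2\ell}\,\langle\psi_\pm,\xi\rangle .
\]
So the segment $I$ contains all the walls. We also have
$2\langle\psi_+,\xi\rangle\langle\psi_-,\xi\rangle
=\langle\psi_+,\psi_-\rangle\geq1/D$, so the length of $I$ is at least
$\log(\ell/D)$. Let $\nu$ be the normalized length measure on the frames over $I$.

In both cases $\xi_\phi$ is uniformly distributed in $\Omega$. Moreover
\begin{equation}\label{eq:inv}
g_*\nu-\nu\longrightarrow0\quad
\text{in total variation, uniformly for $g$ in a compact subset of $G$.}
\end{equation}

\section{Equidistribution.}\label{sect:equi}

Let $\mu_X$ be the law of $p(\phi)$ when $\phi$ is distributed by $\nu$.
The aim of this section is the following result.

\begin{prop}\label{prop:equi}
The measures $\mu_X$ converge weakly to $\mu$.
\end{prop}

\subsection{Short vectors.}
We set $\delta:=(\log s)^2/s$.

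\begin{lem}\label{lem:short}
Fix $j\geq0$. With $\nu$-probability tending to $1$, the set $\Lambda_j^\sharp$ of
the pair $p_0(\phi)$ contains no vector shorter than $\delta$.
\end{lem}

\begin{proof}
We first assume that $m\geq2$. Since $\nu$ is $G$-invariant, a bound for the time
averages in Lemma \ref{lem:nondiv} gives the same bound for $\nu$, by the theorems
of Fubini and Fatou. For $j=0$ we take $\Delta=\Lambda_0^*$ and $b=1$. The
probability of a short vector is then at most $C\delta^\alpha$.

For $j\geq1$ we fix $0<h<1$ and take
\[
\Delta:=\{(\psi,kh)\mid k\in\Z,\ \psi\in\Lambda^*_{kj}\}\subset\R^{1,m}\oplus\R .
\]
The nonzero invariant subspaces are the two summands and the whole space. The
corresponding covolumes are $1$, at least $hq/j$, and $h$. By \eqref{eq:q} we may
take $b=h^{1/(m+2)}$ for large $n$. A vector of $\Lambda_j^*$ shorter than $h$
gives a nonzero vector of $\Delta$ shorter than $2h$. This has probability at most
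$C(2h^{(m+1)/(m+2)})^\alpha$. Since $\delta\to0$ and $h$ is arbitrary, the claim
follows.

We next assume that $m=1$. An element of $\Lambda_j^*$ corresponds to a vector
\[
\widehat\psi=\psi-\frac j{2\ell}v\in L^*,\qquad\psi\in V,
\]
and it is shorter than $\delta$ if and only if
\begin{equation}\label{eq:short}
|\psi|_{\xi_\phi}^2<(\log s)^4/2\ell .
\end{equation}
We have $\langle\widehat\psi^2\rangle\in D^{-1}\Z$. So for large $n$, the
inequality \eqref{eq:short} forces $\widehat\psi$ to be isotropic.

If $j=0$, this can happen only when $X$ is split and $\xi_\phi$ is within
$O(\log\log n)$ of an end of $I$.

If $j\geq1$, then $\langle\psi^2\rangle=-j^2/2\ell$, and $\psi^\perp$ is a point of
$\mathbb H$. At distance $d$ from this point we have
$|\psi|_\xi^2=(j^2/2\ell)\cosh2d$. Thus \eqref{eq:short} holds on an interval of
length $O(\log\log n)$. Two distinct isotropic vectors
$\widehat\psi_1,\widehat\psi_2$ with the same $j$ are not proportional. Since $L$
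has signature $(2,1)$, they are not orthogonal. So the distance $d$ between
$\psi_1^\perp$ and $\psi_2^\perp$ satisfies
\[
\frac1D\leq|\langle\widehat\psi_1,\widehat\psi_2\rangle|
\leq\frac{j^2}{2\ell}(1+\cosh d).
\]
Hence the centers of the intervals are at least $\log(\ell/D)-O(1)$ apart.

In either case the probability is $O(\log\log n/\log(\ell/D))$, which tends to $0$
by \eqref{eq:hyp}.
\end{proof}

\subsection{A first moment estimate.}
For $j\geq0$ and $\epsilon,R>0$, consider the open set
\[
\mathcal O_j(\epsilon,R):=\{(\Lambda,t)\mid
|\psi_0|<\epsilon\text{ and }|\psi'|<R\text{ for some }\psi\in\Lambda_j^\sharp\}.
\]

\begin{lem}\label{lem:moment}
We have $\limsup\mu_X(\mathcal O_j(\epsilon,R))\leq CR^m\epsilon$.
\end{lem}

\begin{proof}
Fix a compact neighborhood $B$ of $1$ in $G$, with normalized Haar measure. By
\eqref{eq:inv} and Lemma \ref{lem:short}, it suffices to consider a pair
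$(\Lambda,t)$ such that $\Lambda_0^\sharp$ and $\Lambda_j^\sharp$ have no vector
shorter than $\delta$, and to bound uniformly the measure of
\[
\{g\in B\mid ag(\Lambda,t)\in\mathcal O_j(\epsilon,R)\}.
\]
For $g$ in this set there is $\psi\in\Lambda_j^\sharp$ with
\[
|({}^tg^{-1}\psi)_0|<\epsilon s^m,\qquad|({}^tg^{-1}\psi)'|<R/s .
\]
In particular $\delta\leq|\psi|\leq T:=C(\epsilon s^m+R/s)$.

For a unit vector $\psi$, the map $g\mapsto({}^tg^{-1}\psi)'\in\R^m$ is a
submersion along its zero set, since the boosts move $(1,0)$ in all directions of
$\R^m$. By compactness of $B$ and of the unit sphere, a given $\psi\neq0$ therefore
accounts for a set of measure at most $C(R/s|\psi|)^m$.

Let $\lambda_0,\dots,\lambda_m\geq\delta$ be the successive minima of
$\Lambda_0^*$. Their product is at least $c$. Hence for $u\geq\delta$,
\[
\#\{\psi\in\Lambda_j^*\mid|\psi|\leq u\}
\leq C\prod_{i=0}^m\Bigl(1+\frac u{\lambda_i}\Bigr)
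\leq C\bigl((u/\delta)^m+u^{m+1}\bigr).
\]
There are $O(\log s)$ dyadic ranges between $\delta$ and $T$. Summing over them,
we get the bound
\[
CR^m\Bigl(\frac{O(\log s)}{(s\delta)^m}+\frac T{s^m}\Bigr)
\leq CR^m\epsilon+o(1).\qedhere
\]
\end{proof}

\subsection{Identification of the limit.}
Let $U$ be the group of the maps $u(z):(x,y)\mapsto(x+z\cdot y,\,y)$, where
$z\in\R^m$.

\begin{lem}\label{lem:rigid}
The only $U$-invariant probability measure on $\mathcal L$ giving measure zero to
$\mathcal E$ is $\mu$.
\end{lem}

\begin{proof}
By the ergodic decomposition, we may assume that the measure is ergodic. By (R) it
is the invariant measure on a closed orbit of a group $H\supset U$. Choose a point
$\widehat\Lambda$ of this orbit outside $\mathcal E$, and use the $\Q$-structure
defined by $\widehat\Lambda$. The stabilizer of $\widehat\Lambda$ in $H$ consists
of rational matrices. So the Lie algebra $\mathfrak m$ of its Zariski closure is
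defined over $\Q$. By (B), $\mathfrak m_\C$ contains
\[
\mathfrak u_{\mathbf e}:=\{\beta\otimes\mathbf e\mid
\beta\in(\C^{m+2})^*,\ \beta(\mathbf e)=\beta(\mathbf f)=0\}.
\]
Since $\mathbf f$ is rational, $\mathfrak m_\C$ also contains
$\mathfrak u_{\mathbf e'}$ for every conjugate $\mathbf e'$ of $\mathbf e$ under
$\Aut(\C)$. These conjugates span $\C^{m+2}$, because $\mathbf e$ lies in no
rational hyperplane.

Choose conjugates $\mathbf e_0,\dots,\mathbf e_m$ which form a basis together with
$\mathbf f$, and let $W$ be their span. The spaces $\mathfrak u_{\mathbf e_i}$
contain all off-diagonal elementary matrices of $W$. So they generate
$\mathfrak{sl}(W)$, acting by zero on $\mathbf f$. Some further conjugate has the
form $w+b\mathbf f$ with $0\neq w\in W$ and $b\neq0$. Take $\beta\neq0$ with
$\beta(w)=\beta(\mathbf f)=0$. Then $\beta\otimes w\in\mathfrak{sl}(W)$, and hence
$\beta\otimes\mathbf f\in\mathfrak m_\C$. The representation of
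$\mathfrak{sl}(W)$ on $W^*\otimes\mathbf f$ is irreducible. Therefore
$\mathfrak m$ is the Lie algebra of $\mathsf P$.

The Lie algebra of $H$ is normalized by the stabilizer, and so by its Zariski
closure. Thus it is an ideal in $\mathfrak{sl}_{m+1}\ltimes\R^{m+1}$. It contains
the Lie algebra of $U$, which is not in the radical. Hence $H=\mathsf P(\R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
By Mahler's criterion, the complement of $\mathcal O_0(\epsilon,\epsilon)$ is
compact. So Lemma \ref{lem:moment} shows that the measures $\mu_X$ are tight. Let
$\mu_\infty$ be the limit of a subsequence. Since the sets $\mathcal O_j$ are open,
we have $\mu_\infty(\mathcal O_j(\epsilon,R))\leq CR^m\epsilon$. Letting
$\epsilon\to0$, and taking the union over all integers $j$ and $R$, we get
$\mu_\infty(\mathcal E)=0$.

For $z\in\R^m$ we have
\[
a\exp\begin{pmatrix}0&\eta\,{}^tz\\ \eta z&0\end{pmatrix}a^{-1}
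=\exp\begin{pmatrix}0&{}^tz\\ \eta^2z&0\end{pmatrix}\longrightarrow u(z).
\]
The exponential on the left belongs to $G$ and tends to $1$. By \eqref{eq:inv},
$\mu_\infty$ is $U$-invariant. Lemma \ref{lem:rigid} now gives $\mu_\infty=\mu$.
\end{proof}

\section{The distribution of the birational models.}\label{sect:models}

\subsection{The volume of a chamber.}
Proposition \ref{prop:equi} weights each model by the volume of its chamber. The
next result shows that a small part of $\Omega$ cannot contain many models. It
applies to all chambers, including those with an infinite stabilizer.

\begin{prop}\label{prop:volume}
The image of every chamber $\mathcal D$ in $\Gamma\backslash\mathbb H$ has volume
at least $c\eta^m$.
\end{prop}

\begin{proof}
In this proof we replace $N$ and $\mathfrak W$ by their multiples by
$(2\ell)^{-1/2}$. Then $N$ has covolume $\eta$, and
$-1\leq\langle\lambda^2\rangle<0$ for $\lambda\in\mathfrak W$.

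{\it Step 1.} Choose a point of $\overline{\mathcal D}\subset\mathbb H$ for which
the vectors of $\mathfrak W$ orthogonal to it span a space $W$ of maximal dimension
$k$. Then $W$ is negative definite and $0\leq k\leq m$. We set
$F:=W^\perp\cap\mathbb H$. By maximality, every wall through a point of
$F\cap\overline{\mathcal D}$ contains $F$. So $F\cap\overline{\mathcal D}$ is open
and closed in $F$. Hence $F\subset\overline{\mathcal D}$, and every wall meeting
$F$ contains $F$.

Let $A$ be the covolume of $N\cap W$. This lattice contains $k$ independent vectors
of length at most 1, so $A\leq1$. Its preimage in $L$ has the nonzero integral
discriminant $\pm(2\ell)^{k+1}A^2$. Since $D\leq2\ell$, we get
\[
\eta\leq(2\ell)^{-(m+1)/2}\leq A\leq1 .
\]

{\it Step 2.} The projection $M$ of $N$ to $W^\perp$ is a lattice of rank
$p=m+1-k$ and covolume $\eta/A$. We set $b:=(\eta/A)^{1/p}$, so that
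$\eta/A\leq b\leq1$. By Lemma \ref{lem:round}, there is $\xi\in F$ such that all
nonzero vectors of $M$ have $\xi$-norm at least $cb$.

Suppose that $\lambda\in\mathfrak W$ and $\lambda^\perp\not\supset F$. Then
$\lambda^\perp$ does not meet $F$. So the projection $\overline\lambda\in M$ is
nonzero and satisfies $\langle\overline\lambda^2\rangle\geq0$. Therefore
\[
\sinh\operatorname{dist}(\xi,\lambda^\perp)
\geq|\langle\lambda,\xi\rangle|\geq|\overline\lambda|_\xi/\sqrt2\geq cb .
\]
Thus there is an open ball around $\xi$, of radius $cb\leq1$, which meets only
walls containing $F$. Let $B$ be the concentric ball of half the radius.

{\it Step 3.} The tangent cone of $\overline{\mathcal D}$ at $\xi$ is
$T_\xi F\times K$, where $K\subset W$ is a pointed cone of dimension $k$. An
extremal ray of $K$ is orthogonal to $k-1$ independent vectors
$\lambda_i\in\mathfrak W\cap W$. Identifying $W$ with its dual, we see that the ray
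is spanned by
\[
\pm A^{-1}\det(\lambda_1,\dots,\lambda_{k-1},\,\cdot\,).
\]
This vector lies in the dual lattice of $N\cap W$, and its length is at most
$A^{-1}$. Any $k$ independent vectors of that lattice have determinant at least
$A^{-1}$ in absolute value. So the part of $K$ in the unit ball has volume at least
$A^{k-1}/k!$. This is trivially true for $k=0$ as well. It follows that
\[
\vol(\mathcal D\cap B)\geq cA^{k-1}b^m\geq cA^{k-1-m}\eta^m\geq c\eta^m .
\]

{\it Step 4.} It remains to bound the number of $\gamma\in\Gamma$ with
$\gamma B\cap B\neq\emptyset$. For such $\gamma$, every wall through $\gamma\xi$
contains $F$. Hence $\gamma$ preserves $W$ and $M$. Its restriction to $N\cap W$
lies in a finite subgroup of $\GL_k(\Z)$, whose order is bounded. Its action on
$W^\perp$ moves $\xi$ by at most 1, and so has bounded operator norm for
$|\ |_\xi$. By the choice of $\xi$, the lattice $b^{-1}M$ lies in a fixed compact
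set of lattices. So it has a bounded number of such automorphisms. This completes
the proof.
\end{proof}

\subsection{The limit law.}

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}. Then $0<c_\rho<\infty$. For every $r\geq0$, the distribution
of the type of $\Sigma_r(X')$, for $X'$ uniform in $\mathfrak B(X)$, converges in
total variation to the distribution of the type of $\Sigma_r(\Lambda,t)$ under
$\mu'$.
\end{thm}

\begin{proof}
For a frame $\phi$ with $\xi_\phi$ in a chamber $\mathcal D$, we set
\[
f(\phi):=\eta^m\big/\vol(\text{image of $\mathcal D$ in }\Gamma\backslash\mathbb H).
\]
By Proposition \ref{prop:volume}, $0\leq f\leq C$. Let $\chi$ be a function on
$\mathfrak B(X)$ with values in $[0,1]$. By Theorem \ref{thm:known} (2) we may
regard it as a function of $\phi$, and
\begin{equation}\label{eq:count}
\frac{\eta^m}{\vol\Omega}\sum_{X'\in\mathfrak B(X)}\chi(X')
=\int\chi f\,d\nu+o(1).
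\end{equation}
The error term occurs only in the split case, where it comes from the two unbounded
chambers.

Let $\chi$ be the indicator function of a set $\mathcal S$ of types. By Proposition
\ref{prop:compare} (1), (2) and (4), every generic pair has a neighborhood on which,
for large $n$, the function $\chi f$ is as close as we like to the value of
$\mathbf 1_{\mathcal S}/\vol P$ at that pair. The generic pairs have full measure,
$\mu_X\to\mu$, and $f$ is uniformly bounded. Hence $1/\vol P\leq C$ almost
everywhere, and
\[
\int\chi f\,d\nu\longrightarrow
\int_{\mathcal L}\frac{\mathbf 1_{\mathcal S}}{\vol P}\,d\mu .
\]
For $\chi=1$ the limit is $c_\rho$, which is positive and finite. Dividing by this
case, we obtain the convergence for each $\mathcal S$. The limit is carried by the
countable set of rational polyhedral types. So the convergence holds in total
variation.
\end{proof}

\begin{cor}\label{cor:typical}
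Assume \eqref{eq:hyp}, and fix $r\geq0$.
\begin{enumerate}
\item[(1)] For a proportion of the models $X'$ tending to $1$, the cone $\Nef(X')$
is rational polyhedral, every nonzero nef class is big, every birational
contraction is small, and $\Aut(X')$ is finite. Moreover $\Sigma_r(X')$ lies in the
movable cone, so all its wall crossings are flops.
\item[(2)] Assume that $D$ is bounded. For every $\epsilon>0$ there is $A>0$ such
that, for large $n$ and for a proportion at least $1-\epsilon$ of the models,
\[
A^{-1}n^\rho\leq\min\{\langle h^2\rangle\mid h\in\NS(X')\text{ is ample}\}
\leq An^\rho .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Finitely many of the neighborhoods in Proposition \ref{prop:compare} cover a subset
of $\mathcal L$ of measure arbitrarily close to 1. By \eqref{eq:count} and the
bound on $f$, it suffices to treat the frames with $p(\phi)$ in one of them.

(1) The nef cone is rational polyhedral, and its nonzero elements have positive
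square, by Proposition \ref{prop:compare} (1). The sum of the primitive generators
of its rays is an ample class fixed by $\Aut(X')$. So $\Aut(X')$ is finite. By
Proposition \ref{prop:compare} (3) and Theorem \ref{thm:known} (3), no prime
exceptional divisor is orthogonal to a nonzero class in $\Sigma_r(X')$. This gives
the remaining claims.

(2) We have $DN^*\subset\NS(X)\subset N^*$. An ample element $h\in N^*$ is a
functional $(x,y)\mapsto h_0(x-y\cdot z)$ on the lattice of $p(\phi)$, where $h_0>0$
and $z$ lies in the chamber. Its square is
\[
\langle h^2\rangle=\frac{h_0^2(1-\eta^2|z|^2)}{2\ell\eta^2}
=(1+o(1))\frac{(2\ell)^\rho}Dh_0^2 .
\]
On a small neighborhood of a generic pair, the least such $h_0$ is bounded away
from $0$ and $\infty$.
\end{proof}

\begin{rem}
For $\rho\geq3$, the proof uses only $D=o(n)$.
\end{rem}

\subsection{Cones of positive probability.}

\begin{lem}\label{lem:open}
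Let $\Lambda\subset\R\times\R^m$ be a lattice of any covolume, with a character
$t$. Let $\mathcal C$ be a cone generated by finitely many vectors
$\lambda=(x,y)\in\Lambda$ with $x>0$ and $0<|y|<\|t(\lambda)\|$. Assume that
$(1,0)$ is in the interior of $\mathcal C$, and that $|y|>\|t(\lambda)\|$ for all
$\lambda\in\Lambda$ outside $\mathcal C\cup-\mathcal C$. Then
$(\Lambda,\mathcal C)$ is the Mori cone of a positive limiting proportion of the
models.
\end{lem}

\begin{proof}
By rescaling $x$ and transporting $t$, we may assume that the covolume is 1. The
hypotheses imply that the cone over $P(\Lambda,t)$ is dual to $\mathcal C$. Outside
$\mathcal C\cup-\mathcal C$, the ratio $|y|/|\lambda|$ has a positive lower bound.
So only finitely many lattice vectors there have $|y|\leq1$. Thus the hypotheses
amount to finitely many strict inequalities, and they persist on a neighborhood in
$\mathcal L$. This neighborhood has positive $\mu'$-measure, and Theorem
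\ref{thm:main} applies.
\end{proof}

\begin{prop}\label{prop:many}
Let $b>1$ with $b^2\notin\Z$, and let $Q_b$ be the convex hull of the points of
$\Z^m$ of norm less than $b$. Then the cone over $\{1\}\times Q_b$, with the lattice
$\Z^{m+1}$, is the Mori cone of a positive limiting proportion of the models. For
$\rho\geq3$, the number of its extremal rays tends to infinity with $b$.
\end{prop}

\begin{proof}
We take $\Lambda=\frac12\Z\times\frac1{2b}\Z^m$ and $t(x,y)=x\bmod\Z$. Let
$\mathcal C$ be the cone over $\{\frac12\}\times\frac1{2b}Q_b$. Its generators have
$|y|<1/2=\|t\|$. If $|y|\leq\|t(\lambda)\|$, then either $y=0$, or $2x$ is odd and
$2by\in Q_b$. In both cases $\lambda\in\mathcal C\cup-\mathcal C$. So Lemma
\ref{lem:open} applies. The last claim holds because $b^{-1}Q_b$ converges to the
unit ball.
\end{proof}

\section{The case where $\rho=2$.}\label{sect:two}

This case covers the moduli spaces on an abelian or $K3$ surface of Picard number
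one.

\begin{prop}\label{prop:all}
Every strictly convex two-dimensional rational cone $(\Z^2,\mathcal C)$ is the Mori
cone of a positive limiting proportion of the models.
\end{prop}

\begin{proof}
Choose linear coordinates in which the primitive generators of $\mathcal C$ are
$(1/2,\pm1/2)$, and set $t(x,y):=x\bmod\Z$. Outside $\mathcal C\cup-\mathcal C$ we
have $|y|>|x|\geq\|t(\lambda)\|$, and only finitely many lattice vectors there have
$|y|\leq1$. Now multiply the coordinate $y$ by a number slightly less than 1. The
inequalities $|y|>\|t(\lambda)\|$ remain true, and the generators satisfy
$|y|<1/2=\|t\|$. So Lemma \ref{lem:open} applies.
\end{proof}

\begin{prop}\label{prop:beta}
We have $c_2=1/4\pi^2$. Choose a model uniformly, and then choose uniformly one of
the two primitive generators $R\in N$ of its Mori cone. The law of
$\sqrt{-2\langle R^2\rangle/n}$ converges to the measure $6z(1-z)\,dz$ on $[0,1]$.
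\end{prop}

\begin{proof}
Since $\|kt\|\leq k\|t\|$, it is enough to use primitive vectors in
\eqref{eq:arr}. So the arrangement is the set of points $x/y\in\R$, where
$\lambda=(x,y)$ is primitive and $0<y\leq\|t(\lambda)\|$. We mark such a point by
$2y$. Let $z_\pm$ be the marks of the two ends of $P(\Lambda,t)$, and let $F$ be a
bounded continuous function. By \eqref{eq:wall} and the proof of Theorem
\ref{thm:main}, the mean of $F(\sqrt{-2\langle R^2\rangle/n})$ tends to
$J(F)/J(1)$, where
\[
J(F):=\int_{\mathcal L}\frac{F(z_+)+F(z_-)}{2\vol P}\,d\mu .
\]
The group $U$ preserves $\mu$ and translates the marked point set. Hence $J(F)$ is
the expected sum of $F(2y)$ over the points in $[0,1]$. For a primitive $\lambda$
the value $t(\lambda)$ is uniform in $\R/\Z$. So the condition
$y\leq\|t(\lambda)\|$ has probability $1-2y$. Siegel's mean value formula for
primitive vectors \cite{S} gives
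\[
J(F)=\frac1{\zeta(2)}\int_0^{1/2}F(2y)\,y(1-2y)\,dy
=\frac1{4\pi^2}\int_0^1F(z)\,6z(1-z)\,dz .
\]
Since $c_2=J(1)$, both claims follow.
\end{proof}

\end{document}
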